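\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ima{im}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\sym{Sym}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\case}[1]{\vskip 1mm\noindent{\bf Case #1.}}

\title{Cliques with Prescribed Ranks and the Diameter of the\\ Commuting Graph of the Symmetric Inverse Semigroup}
\author{Claude}
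\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the commuting graph $\cg(S)$ of a finite non-commutative semigroup $S$, the vertices are the
non-central elements, and the edges join distinct elements that commute. Let $\mi(X)$ be the symmetric
inverse semigroup on a set $X$ with $n$ elements. Ara\'ujo, Bentz, and Konieczny described the largest
commutative subsemigroups of $\mi(X)$, and so found the clique number of $\cg(\mi(X))$. They also found
the diameter of this graph, except when $n$ is odd and has at least two distinct prime divisors.

We solve the clique problem for every prescribed set of ranks. More generally, we show that, whatever
non-negative weights are given to the ranks, some commutative subsemigroup of maximum weight is a direct
product of at most one null monoid and of cyclic groups of order at most $3$ with zero adjoined. We
classify the largest commutative subsemigroups of every ideal of $\mi(X)$ and, for $n\geq2r+2$, the
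largest sets of commuting transformations of rank $r$. We give the maximum size of such a set in closed
form for all but $O(n^{1/3})$ values of $r$. We also prove that $\cg(\mi(X))$ has diameter $5$ for every
odd composite $n$, which settles the remaining case of the diameter problem.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 05C25, 05D05, 20M14, 20M18, 20M20.
\end{abstract}

\section{Introduction}

Let $S$ be a finite non-commutative semigroup. Its \emph{commuting graph} $\cg(S)$ has the non-central
elements of $S$ as vertices, with an edge between distinct $a$ and $b$ whenever $ab=ba$. A largest clique
of $\cg(S)$, together with the center, is a largest commutative subsemigroup of $S$. For the symmetric
group $\sym(X)$ on a finite set $X$, the maximum order of an abelian subgroup goes back to Bercov and
Moser \cite{BeMo65}, and the subgroups of that order were classified by Burns and Goldsmith
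\cite{BuGo89}. The diameter of $\cg(\sym(X))$ was studied by Iranmanesh and Jafarzadeh \cite{IrJa08} and
by Dol\v{z}an and Oblak \cite{DoOb11}. In 2011, Ara\'ujo, Kinyon, and Konieczny \cite{ArKiKo11} found the
diameters for the full transformation semigroup and its ideals.

The \emph{symmetric inverse semigroup} $\mi(X)$ consists of all bijections between subsets of $X$, under
composition. Its commuting graph was investigated by Ara\'ujo, Bentz, and Konieczny \cite{ABK}. Let
$n=|X|$ and
\[
\lam_n=\sum_{j\geq0}\binom{\lfloor n/2\rfloor}{j}\binom{\lceil n/2\rceil}{j}j!.
\]
Their main theorem \cite[Theorem~5.3]{ABK} says that a largest commutative subsemigroup of $\mi(X)$ is
the semilattice of idempotents, of order $2^n$, if $n\leq9$; and a balanced null monoid, of order
$\lam_n+1$, if $n\geq10$. They also proved that the diameter of $\cg(\mi(X))$ is $\infty$ for prime $n$,
is $4$ for even $n\geq4$, and is $4$ or $5$ for odd composite $n$. In the last case, they showed that it
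is $5$ for prime powers, and asked for its value for the other $n$. For the proper ideals of $\mi(X)$,
they determined the diameters but not the clique numbers.

Later work has dealt with full and partial transformations. Cameron et al.\ \cite{Ca23} described the
largest null semigroups of full transformations, and Cain, Malheiro, and Paulista \cite{CaMaPa24} the
largest commutative nilpotent ones. Paulista treated commutative semigroups of full or partial
transformations that consist of idempotents or have a unique idempotent \cite{Pa25a}, and the diameters
for partial transformation semigroups \cite{Pa25b}. For $\mi(X)$ itself, we know of no advance on the
results of \cite{ABK} quoted above.

Our first aim is to strengthen the main theorem of \cite{ABK} by taking ranks into account. For every $n$
and every assignment of non-negative weights to the ranks $0,1,\ldots,n$, we show that the maximum weight
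of a commutative subsemigroup of $\mi(X)$ is attained in an explicit list of $O(n^3)$ semigroups
(Theorem~\ref{tmain}). This gives the clique number of the subgraph of $\cg(\mi(X))$ induced by any set
of ranks (Corollary~\ref{cranks}). The maximum order found in \cite{ABK} corresponds to the set of all
ranks, and the one found in \cite{BeMo65} to the set $\{n\}$. The idea of treating all weights at once,
by looking at convex combinations of counting vectors, is borrowed from the work of Erd\H{o}s, Frankl,
and Katona \cite{EFK85} on set systems.

We then evaluate the maximum in the two most natural cases. For a single rank $r$, we find the maximum
and all extremal sets when $n\geq2r+2$ (Theorem~\ref{tlow}), and a closed formula for the maximum for all
the other $r\leq n-2500n^{1/3}$ (Theorem~\ref{thigh}). For the remaining ranks, we have only the finite
maximum of Corollary~\ref{cranks}. For the ideals of $\mi(X)$, we find all commutative subsemigroups of
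maximum order, with no restriction on $n$ or on the ideal (Theorem~\ref{tideal}). This contains
\cite[Theorem~5.3]{ABK}, and the proof avoids the computer calculations used there.

Our second aim is to answer the question about the diameter. We exhibit two $n$-cycles at distance $5$
for every odd composite $n$, so the diameter of $\cg(\mi(X))$ is now known for all $n$
(Theorem~\ref{tdiam}). Some problems are listed in Section~\ref{spro}.

From now on, $X$ is a non-empty finite set and $n=|X|$. Maps act on the right. The empty map is denoted by
$0$, the identity by $1$, and the set of idempotents of $\mi(X)$ (the restrictions of $1$) by $E$. The
\emph{rank} of $\al\in\mi(X)$ is $|\dom(\al)|=|\ima(\al)|$. A \emph{commuting set} is a set whose
elements commute pairwise. We write $(b)_j=b(b-1)\cdots(b-j+1)$, and $[t^j]P$ for the coefficient of
$t^j$ in a polynomial $P$. Results of \cite{ABK} are numbered as in its arXiv version.

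\section{Connected Commutative Semigroups in $\mi(X)$}\label{scon}

The purpose of this section is to bound the number of elements of a commutative semigroup that share a
given domain (Lemma~\ref{ldom}). All our results on cliques rest on this bound.

\begin{lemma}\label{lbas}
Suppose that $\al,\bt\in\mi(X)$ commute with $\gam\in\mi(X)$, and let $x\in X$. Then:
\begin{itemize}
\item[\rm(1)] If $x\gam\in\dom(\al)$, then $x\in\dom(\al)$.
\item[\rm(2)] If $x\al\in\dom(\gam)$, then $x\gam$ is defined and lies in $\dom(\al)$.
\item[\rm(3)] If $x$ and $x\gam$ lie in $\dom(\al)\cap\dom(\bt)$, then $\al$ and $\bt$ agree at $x$ if
and only if they agree at $x\gam$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (1) and (2) hold because $\al\gam$ and $\gam\al$ have the same domain. In (3), we have
$(x\gam)\al=(x\al)\gam$ and $(x\gam)\bt=(x\bt)\gam$, and $\gam$ is injective.
\end{proof}

\begin{defi}
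Let $S$ be a commutative subsemigroup of $\mi(X)$ that contains $0$ and $1$. Let $\Gamma(S)$ be the
undirected graph on $X$ in which $x$ is joined to $x\gam$ for all $\gam\in S$ and $x\in\dom(\gam)$. We
call $S$ \emph{connected} if $\Gamma(S)$ is connected.
\end{defi}

The next lemma is a version of the splitting argument in \cite[Lemma~2.3]{ABK}. A permutation group is
\emph{semiregular} if its non-identity elements have no fixed points. Every orbit then has as many points
as the group has elements.

\begin{lemma}\label{lcon}
Let $S$ be connected, $G=S\cap\sym(X)$, and $N=S-G$. Then $G$ is a semiregular group, and $N$ is an ideal
of $S$ in which every element has a power equal to $0$.
\end{lemma}
\begin{proof}
Since $X$ is finite, $G$ is a group and $N$ is an ideal. If $\sig\in G$ agrees with $1$ at some point,
then $\sig=1$ by Lemma~\ref{lbas}(3) and connectedness. Let $\vep$ be an idempotent power of $\al\in N$.
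By Lemma~\ref{lbas}(1) and (2), no edge of $\Gamma(S)$ has exactly one end in $\dom(\vep)$. Since
$\dom(\vep)\ne X$, we get $\vep=0$.
\end{proof}

\begin{nota}\label{nabe}
Let $S$, $G$, and $N$ be as in Lemma~\ref{lcon}, and put $g=|G|$. Write $x<y$ if $y=x\gam$ for some
$\gam\in N$. By the lemma, this is a strict partial order on $X$. Let $A$ be the set of its minimal
elements and $B$ the set of its maximal elements. Thus $A$ consists of the points that lie in the image
of no element of $N$, and $B$ of the points that lie in the domain of no element of $N$. Both sets are
$G$-invariant, because $N$ is an ideal.

If $x\in A\cap B$, then the orbit $xG$ is a component of $\Gamma(S)$, so $X=xG$ and $N=\{0\}$. Hence, when
$N\ne\{0\}$, the sets $A$ and $B$ are disjoint, and we can write
\[
|A|=ga,\qquad |B|=gb,\qquad n=g(a+b+e),
\]
with integers $a,b\geq1$ and $e\geq0$. Replacing every element of $S$ by its inverse preserves ranks and
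interchanges $A$ and $B$.
\end{nota}

\begin{lemma}\label{ldom}
Suppose $N\ne\{0\}$ and $a\leq b$. Let $D$ be the domain of an element of $N$. Then $D$ is a $G$-invariant
subset of $X-B$. If $|D\cap A|=gj$, then at most $g^j(b)_j$ elements of $N$ have domain $D$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lbas}(1) and the definition of $B$. Let $D_1,\ldots,D_c$ be
the components of the subgraph of $\Gamma(S)$ induced by $D$. Each $D_i$ is $G$-invariant. By
Lemma~\ref{lbas}(1), $x<y\in D_i$ implies $x\in D_i$, so $D_i$ contains a $G$-orbit of points of $A$.
Therefore $c\leq j\leq a\leq b$. For each $i$, fix a point $q_i$ that is maximal in $D_i$.

Let $\al\in N$ have domain $D$. We claim that $q_i\al\in B$. Otherwise $q_i\al\in\dom(\gam)$ for some
$\gam\in N$. Then $q_i\gam\in D$ by Lemma~\ref{lbas}(2), so $q_i<q_i\gam\in D_i$, against the choice of
$q_i$. Moreover, the points $q_1\al,\ldots,q_c\al$ lie in distinct $G$-orbits. Indeed, if
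$q_i\al\sig=q_k\al$ with $\sig\in G$, then $q_i\sig\al=q_k\al$, so $q_i\sig=q_k$ and $i=k$.

Thus there are at most $g^c(b)_c\leq g^j(b)_j$ possibilities for the sequence $(q_1\al,\ldots,q_c\al)$. By
Lemma~\ref{lbas}(3), this sequence determines $\al$ on every $D_i$.
\end{proof}

\section{The Largest Commuting Sets with Prescribed Ranks}\label{srank}

In this section, we compare an arbitrary commutative subsemigroup of $\mi(X)$, rank by rank, with direct
products of null monoids and cyclic groups with zero. This leads to our main theorem
(Theorem~\ref{tmain}).

The \emph{rank polynomial} of a subset $S$ of $\mi(X)$ is $P_S=\sum_{\al\in S}t^{\rank(\al)}$. We write
$P\preceq Q$ if all coefficients of $Q-P$ are non-negative. Let
\[
\rho(a,b,j)=\binom aj(b)_j=\frac{(a)_j(b)_j}{j!},\qquad R_{a,b}(t)=\sum_{j\geq0}\rho(a,b,j)t^j,
\]
and
\[
\nu(k,j)=\rho(\lfloor k/2\rfloor,\lceil k/2\rceil,j),\qquad R_k=\sum_{j\geq0}\nu(k,j)t^j.
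\]
We put $\nu(k,j)=0$ for $j<0$.

Following \cite{ABK}, for a partition $\{K,L\}$ of $X$, we let $S_{K,L}$ be the set of all $\al\in\mi(X)$
with $\dom(\al)\subseteq K$ and $\ima(\al)\subseteq L$. All products in $S_{K,L}$ are $0$, and its rank
polynomial is $R_{|K|,|L|}$. By a \emph{null monoid} we will always mean one of the monoids
$S_{K,L}\cup\{1\}$. This monoid and $S_{K,L}$ are \emph{balanced} if $|K|$ and $|L|$ differ by at most
$1$. Note that $R_n(1)=\lam_n$. The inequality below already appears in the proof of
\cite[Lemma~4.5]{ABK}.

\begin{lemma}\label{lbal}
We have $R_{a,b}\preceq R_{a+b}$. If $|a-b|\geq2$ and $1\leq j\leq(a+b)/2$, then
$\rho(a,b,j)<\nu(a+b,j)$.
\end{lemma}
\begin{proof}
Let $b\geq a+2$. Since $(a+1-i)(b-1-i)-(a-i)(b-i)=b-a-1>0$, we have $\rho(a,b,j)<\rho(a+1,b-1,j)$ for
$1\leq j\leq a+1$. For the other $j$, the two numbers are equal. Repeat this step until the parameters
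differ by at most $1$.
\end{proof}

\begin{defi}
The \emph{basic polynomials} are
\[
Z_k=1+kt^k\quad(k\geq1)\qquad\mbox{and}\qquad M_k=R_k+t^k\quad(k\geq2).
\]
A \emph{product polynomial} is a product of basic polynomials, which we call its \emph{factors}. We put
$M_0=1$. A \emph{standard polynomial} of degree $n$ is a polynomial
\[
Z_1^{c_1}Z_2^{c_2}Z_3^{c_3}M_k,\qquad\mbox{where $c_1+2c_2+3c_3+k=n$, and $k=0$ or $k\geq5$.}
\]
\end{defi}

On a set with $k$ points, $Z_k$ is the rank polynomial of the semigroup formed by $0$ and the powers of a
$k$-cycle, and $M_k$ is the rank polynomial of a balanced null monoid. If semigroups act on disjoint sets,
then their direct product acts on the union, and the rank polynomials multiply. Hence \emph{every product
polynomial of degree $n$ is the rank polynomial of a commutative subsemigroup of $\mi(X)$}.

We need two inequalities between these polynomials.

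\begin{lemma}\label{lgrp}
If $g\geq2$ and $1\leq a\leq b$, then $R_{a,b}(gt^g)\preceq Z_g\,R_{ga,g(b-1)}(t)$.
\end{lemma}
\begin{proof}
Put $c=b-1$. For $0\leq i\leq a$, we have $\binom{ga}{gi}\geq\binom ai^g\geq\binom ai^2$ and
$(gc)_{gi}\geq g^i(c)_i$. Hence $\rho(ga,gc,gi)\geq g^i\binom ai\rho(a,c,i)$. Comparing the coefficients of
$t^{gj}$, we see that it suffices to prove
\[
\rho(a,c+1,j)\leq\binom aj\rho(a,c,j)+\binom a{j-1}\rho(a,c,j-1)\qquad(1\leq j\leq a).
\]
For $j\geq2$, this follows from $\binom a{j-1}\geq a$ and the identity
\[
\rho(a,c+1,j)=\rho(a,c,j)+(a-j+1)\rho(a,c,j-1).
\]
For $j=1$, it reads $a(c+1)\leq a^2c+1$, that is, $(a-1)(ac-1)\geq0$. This holds because $a\geq2$ implies
$c\geq1$.
\end{proof}

\begin{lemma}\label{lmer}
If $5\leq k\leq l$, then
\[
M_kM_l\preceq\Bigl(1-\frac1k-\frac1l\Bigr)M_{k+l}+\frac1k\,Z_kM_l+\frac1l\,Z_lM_k.
\]
\end{lemma}
\begin{proof}
We have $M_kM_l\preceq R_kR_l+t^kM_l+t^lM_k$. So it is enough to prove
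\begin{equation}\label{emer}
R_kR_l\preceq\Bigl(1-\frac1k-\frac1l\Bigr)R_{k+l}+\frac1kR_l+\frac1lR_k.
\end{equation}
Both constant terms are $1$. Let $j\geq1$. Take pairwise disjoint sets with
\[
|K_1|=\lfloor k/2\rfloor,\quad|L_1|=\lceil k/2\rceil,\quad|K_2|=\lceil l/2\rceil,\quad
|L_2|=\lfloor l/2\rfloor,
\]
and let $K=K_1\cup K_2$ and $L=L_1\cup L_2$. Then $S_{K,L}$ is balanced. Regard its elements as subsets of
$K\times L$, and call the pairs in $(K_1\times L_2)\cup(K_2\times L_1)$ \emph{crossing}. Let $U$ be the
number of elements of rank $j$. Among these, let $V$ be the number that contain a crossing pair, and $W$
the number that contain no crossing pair but contain a pair from $K_1\times L_1$. Then
\[
[t^j]R_{k+l}=U,\qquad[t^j](R_kR_l)=U-V,\qquad[t^j]R_l=U-V-W.
\]

There are at least $kl/2$ crossing pairs. By symmetry, each lies in $jU/(|K||L|)\geq jU/l^2$ elements of
rank $j$. Such an element contains at most $j$ crossing pairs, so $jV\geq(kl/2)jU/l^2$. Thus
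$U/l\leq2V/k$.

Order $K_1$ linearly, and consider the elements of rank $j$ whose domain meets $K_1$. For each of them,
record the image of the first point of $K_1$ in its domain. By symmetry, all points of $L$ are recorded
equally often. The elements counted by $W$ record a point of $L_1$, and those that record a point of $L_2$
are counted by $V$. Since $|L_1|\leq2|L_2|$, we get $W\leq2V$.

Hence the coefficient of $t^j$ on the right of (\ref{emer}) is at least
\[
U-\frac Ul-\frac{V+W}k\geq U-\frac{5V}k\geq U-V.\qedhere
\]
\end{proof}

\begin{prop}\label{pdom}
Let $S$ be a commutative subsemigroup of $\mi(X)$. Then there is a product polynomial $P$ of degree $n$
such that $P_S\preceq P$ and:
\begin{itemize}
\item[\rm(1)] If $S$ is not contained in a null monoid, then $M_n$ is not a factor of $P$.
\item[\rm(2)] If $S$ is not contained in $E$, then $P$ has a factor other than $Z_1$.
\end{itemize}
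\end{prop}
\begin{proof}
We may assume that $0,1\in S$. Suppose first that $S$ is connected, and use Notation~\ref{nabe}. If
$N=\{0\}$, then $G$ is transitive and semiregular, and we take $P=P_S=Z_n$. Let $N\ne\{0\}$. We may assume
that $a\leq b$. A $G$-invariant subset of $X-B$ consists of $j$ of the $a$ orbits in $A$, for some $j$, and
of some of the $e$ orbits outside $A\cup B$. Summing the bound of Lemma~\ref{ldom} over these subsets, we
obtain
\[
P_S\preceq gt^n+(1+t^g)^e\sum_{j=0}^a\binom ajg^j(b)_jt^{gj}=gt^n+(1+t^g)^eR_{a,b}(gt^g).
\]
If $g=1$, then Lemma~\ref{lbal} allows us to take $P=Z_1^eM_{a+b}$. This has the factor $M_n$ only if
$e=0$, and then $S\subseteq S_{A,B}\cup\{1\}$. If $g\geq2$, put $k=g(a+b-1)\geq2$. Since $ge+g+k=n$,
Lemmas~\ref{lgrp} and~\ref{lbal} give
\[
P_S\preceq gt^n+Z_1^{ge}Z_gR_k\preceq Z_1^{ge}Z_gM_k,
\]
and we take the last polynomial as $P$. In all these cases, (1) holds, and $P$ has a factor other than
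$Z_1$ if $n\geq2$.

Now suppose that $\Gamma(S)$ has components $X_1,\ldots,X_m$, with $m\geq2$. The restrictions of the
elements of $S$ to $X_i$ form a connected commutative subsemigroup $S_i$ of $\mi(X_i)$. An element of $S$
is determined by its restrictions, and its rank is the sum of their ranks. So
$P_S\preceq P_{S_1}\cdots P_{S_m}$, and we let $P$ be the product of the polynomials found for the $S_i$.
Then $M_n$ is not a factor of $P$. If all factors are $Z_1$, then every $X_i$ is a single point, so
$S\subseteq E$.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{tmain}
Let $n=|X|\geq1$, and let $w_0,w_1,\ldots,w_n$ be non-negative real numbers. Then
\[
\max_S\sum_{\al\in S}w_{\rank(\al)}=\max_P\sum_{r=0}^nw_r\,[t^r]P,
\]
where $S$ runs over the commutative subsemigroups of $\mi(X)$, and $P$ runs over the standard polynomials
\[
(1+t)^{c_1}(1+2t^2)^{c_2}(1+3t^3)^{c_3}M_k
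\]
of degree $n$. In particular, the maximum is attained by a direct product of at most one balanced null
monoid and of cyclic groups of order at most $3$ with zero adjoined, acting on disjoint subsets of $X$.
\end{theorem}
\begin{proof}
Put $w(P)=\sum_rw_r[t^r]P$. Every product polynomial is the rank polynomial of a commutative semigroup.
Hence, by Proposition~\ref{pdom}, the left side is the maximum of $w(P)$ over the product polynomials of
degree $n$. Choose a maximizing $P$ with as few factors of the form $M_k$ as possible. The polynomials
\begin{equation}\label{esmall}
M_2=1+t+t^2,\qquad M_3=1+2t+t^3,\qquad M_4=1+4t+2t^2+t^4
\end{equation}
satisfy $M_k\preceq Z_1^k$, so none of them is a factor of $P$. Suppose that $P$ has two factors $M_k$ and
$M_l$, with $5\leq k\leq l$. By Lemma~\ref{lmer}, we can replace $M_kM_l$ by one of $M_{k+l}$, $Z_kM_l$,
and $Z_lM_k$ without decreasing $w(P)$. This contradicts the choice of $P$. Finally,
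$Z_k\preceq Z_2Z_{k-2}$ for $k\geq4$. Repeated use of this inequality turns $P$ into a standard polynomial
and does not decrease $w(P)$.
\end{proof}

\begin{cor}\label{cranks}
Let $\emptyset\ne W\subseteq\{0,1,\ldots,n\}$. The maximum size of a commuting set in $\mi(X)$ whose
elements have their ranks in $W$ is
\[
\max_P\sum_{r\in W}[t^r]P,
\]
taken over the standard polynomials of degree $n$. For $n\geq2$, subtracting $|W\cap\{0,n\}|$ gives the
clique number of the subgraph of $\cg(\mi(X))$ induced by the vertices with ranks in $W$.
\end{cor}
\begin{proof}
A commuting set generates a commutative semigroup, so we may apply Theorem~\ref{tmain} with $w_r=1$ for
$r\in W$ and $w_r=0$ otherwise. The center of $\mi(X)$ is $\{0,1\}$ \cite[Section~6]{ABK}.
\end{proof}

\section{The Largest Commuting Sets of a Fixed Rank}\label{sfix}

Let $\omega(n,r)$ be the maximum size of a commuting set of elements of rank $r$ in $\mi(X)$. In this
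section, we calculate $\omega(n,r)$ for $n\geq2r+2$ (Theorem~\ref{tlow}), and then for most of the higher
ranks (Theorem~\ref{thigh}).

\begin{lemma}\label{llow}
Let $r\geq0$ and $n\geq2r+2$, and let $P$ be a product polynomial of degree $n$. Then
$[t^r]P\leq\nu(n,r)$. The inequality is strict if $r\geq1$, $(n,r)\ne(4,1)$, and $M_n$ is not a factor of
$P$.
\end{lemma}
\begin{proof}
We use induction on $r$. There is nothing to prove if $r=0$ or $P=M_n$, so assume otherwise. Put
$a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor\geq r+1$, and $u=\nu(n-2,r-1)>0$. Directly from the
definitions,
\begin{equation}\label{eid}
r\,\nu(n,r)=abu,\qquad\nu(n-1,r-1)=\frac{bu}{b-r+1}\leq\frac{bu}2.
\end{equation}
Hence $\nu(n,r)/\nu(n-1,r-1)=a(b-r+1)/r>2$. The same holds with $(n-i,r-i)$ in place of $(n,r)$, for
$0\leq i<r$. Therefore
\begin{equation}\label{edec}
\nu(n-k,r-k)\leq2^{-k}bu\qquad(k\geq1),
\end{equation}
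with strict inequality for $k\geq2$.

Since $r[t^r]P=[t^r](tP')$, the number $r[t^r]P$ is the sum of the numbers $C(F)=[t^r](tF'\cdot P/F)$ over
the factors $F$ of $P$. We claim that $C(F)\leq kbu/2$ if $F$ has degree $k$.

\case1 $F=Z_k$. By the inductive hypothesis and (\ref{edec}),
\[
C(F)=k^2[t^{r-k}](P/F)\leq k^22^{-k}bu\leq kbu/2,
\]
and $C(F)<kbu/2$ if $k\geq2$.

\case2 $F=M_k$, where $2\leq k\leq n-1$. Here $tF'=\lfloor k^2/4\rfloor tR_{k-2}+kt^k$. The polynomial
$R_{k-2}P/F$ is bounded, in the order $\preceq$, by a product polynomial of degree $n-2$. So the inductive
hypothesis gives
\[
C(F)\leq k^2u/4+k\,\nu(n-k,r-k).
\]
If $k\leq r$, then the first term is less than $kbu/4$, and the second is at most $kbu/4$ by (\ref{edec}).
If $k>r$, then the second term is $0$, and the first is at most $kbu/2$ because $k\leq n-1\leq2b$. Thus
$C(F)\leq kbu/2$, with strict inequality if $n$ is even.
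\vskip 1mm

Adding over the factors, we get $r[t^r]P\leq nbu/2\leq abu=r\,\nu(n,r)$. Suppose that equality holds. Then
$n$ is even, and so every factor is $Z_1$. Moreover, $[t^{r-1}]Z_1^{n-1}=\nu(n-1,r-1)$, and $b-r+1=2$ by
(\ref{eid}). As $n-1$ is odd, the first equation and the inductive hypothesis force $r=1$. The second then
gives $n=4$.
\end{proof}

\begin{theorem}\label{tlow}
Let $r\geq1$ and $n\geq2r+2$. Then:
\begin{itemize}
\item[\rm(1)] $\displaystyle\omega(n,r)=\binom{\lfloor n/2\rfloor}r\binom{\lceil n/2\rceil}r\,r!$.
\item[\rm(2)] A commuting set of $\omega(n,r)$ elements of rank $r$ consists of all elements of rank $r$
in a balanced $S_{K,L}$. The only exception is the set of the four idempotents of rank $1$ when
$(n,r)=(4,1)$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (1) follows from Proposition~\ref{pdom} and Lemma~\ref{llow}. For $(n,r)\ne(4,1)$, the same
results show that an extremal set lies in a null monoid, and then Lemma~\ref{lbal} gives (2).

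Let $(n,r)=(4,1)$. In a commuting set of elements of rank $1$, consider the points fixed by the
idempotents, the points in the domains of the other elements, and the points in the images of the other
elements. These three sets are pairwise disjoint. So, if there are $c$ idempotents, the commuting set has
at most $c+\lfloor(4-c)^2/4\rfloor$ elements. This equals $4$ only for $c=0$ and $c=4$, and (2) follows.
\end{proof}

The hypothesis cannot be weakened to $n\geq2r+1$. For $n=2r+1$ and $1\leq r\leq4$, there are more than
$\nu(n,r)=(r+1)!$ idempotents of rank $r$. For $n=2r$, the formula in (1) fails for every $r\geq1$, since
$[t^r](Z_1^2M_{n-2})=(r+1)(r-1)!>r!$.

In the higher ranks, the factors $Z_2$ and $Z_3$ come into play. For $c\geq0$, let $\theta(c)$ be the
maximum of $2^{c_2}3^{c_3}$ subject to $c_1+2c_2+3c_3=c$. Then $\theta(0)=\theta(1)=1$. Each of the
replacements of parts
\[
1+1\to2,\qquad1+2\to3,\qquad1+3\to2+2,\qquad2+2+2\to3+3
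\]
multiplies the product by at least $9/8$. Hence, for $c\geq2$, the maximum is attained at the unique
triple with $c_1=0$ and $c_2\leq2$, and every other triple gives at most $\frac89\theta(c)$. It follows
that, for $c\geq2$,
\begin{equation}\label{etheta}
\theta(c-2)\leq\theta(c-1)\leq\tfrac34\theta(c),\qquad\theta(c+1)\leq\tfrac32\theta(c),\qquad
\theta(c)\geq3^{(c-2)/3}.
\end{equation}
For an integer $x\geq0$, put $\phi(x)=\lfloor x/2\rfloor!\,\lceil x/2\rceil!$. Then $\phi(x)=1$ for
$x\leq2$, and $\phi(x+1)\geq2\phi(x)$ for $x\geq2$. In particular, $3^{x/3}/\phi(x)\leq3$. Unless
$k/2\leq\delta\leq k$, we have $\nu(k,k-\delta)=0$. In that range, with $u=\delta-\lceil k/2\rceil$ and
$v=\delta-\lfloor k/2\rfloor$,
\begin{equation}\label{enu}
\nu(k,k-\delta)=\frac{(\delta-u)!\,(\delta-v)!}{(\delta-u-v)!\,u!\,v!}\leq\frac{\delta!}{\phi(2\delta-k)}.
\end{equation}

\begin{theorem}\label{thigh}
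Let $n\leq2r+1$, and suppose that $d=n-r\geq2500n^{1/3}$. Then:
\begin{itemize}
\item[\rm(1)] If $n=2r+1$, then $\omega(n,r)=(r+1)!$.
\item[\rm(2)] If $n\leq2r$, write $2r-n+2=2i+3j$ with $0\leq i\leq2$ and $j\geq0$. Then
\[
\omega(n,r)=2^i3^j(d-1)\,(d-1)!+[y^d]\bigl((2+y^2)^i(3+y^3)^j\bigr).
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary~\ref{cranks}, we must maximize $[t^r]P$ over the standard polynomials
$P=Z_1^{c_1}Z_2^{c_2}Z_3^{c_3}M_k$ of degree $n$. Put $c=n-k$ and
\[
Q(y)=(1+y)^{c_1}(2+y^2)^{c_2}(3+y^3)^{c_3}=\sum_sq_sy^s.
\]
Then
\begin{equation}\label{ecoef}
[t^r]P=q_d+\sum_{s=0}^{d-1}q_s\,\nu(k,k-d+s).
\end{equation}

We first show that only the term with $s=0$ can be large. Let $\Lambda=3^{(n-2d)/3}d!$ and $z=4n^{1/3}$.
We have $1+z^{-1}<3^{1/3}$, $2+z^{-2}<3^{2/3}$, and $(1+z^{-3}/3)^n<2$. So $Q(1/z)\leq2\cdot3^{c/3}$, which
gives $q_s\leq2\cdot3^{c/3}z^s$. Also, $(d)_s\geq(d!)^{s/d}\geq(d/3)^s$ for $s\leq d$, and
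$3^{5/3}z/d\leq1/100$. For a non-zero term of the sum, let $x=2(d-s)-k\geq0$, so that $c=n-2d+2s+x$. By
(\ref{enu}),
\[
q_s\,\nu(k,k-d+s)\leq2\Lambda\,\frac{3^{x/3}}{\phi(x)}\,\frac{(3^{2/3}z)^s}{(d)_s}\leq6\Lambda\cdot100^{-s}.
\]
Likewise, $q_d\leq2\Lambda(3^{2/3}z)^d/d!\leq2\Lambda\cdot100^{-d}$. Hence
\begin{equation}\label{eerr}
[t^r]P<T+\Lambda/10,\qquad\mbox{where }T=q_0\,\nu(k,k-d).
\end{equation}
From now on, let $x=2d-k$. If $x<0$, then $T=0$. Otherwise, $T\leq q_0\,d!/\phi(x)$ by (\ref{enu}), and
$q_0\leq\theta(c)=\theta(n-2d+x)$.

To prove (1), let $n=2d-1$. Then $\Lambda<d!$ and $c=x-1$. For $x\geq4$, we have
$\theta(x-1)/\phi(x)\leq3/4$. Inspecting $x=1,2,3$, we find that $T\leq\frac34d!$ unless $P$ is $M_n$,
$Z_1M_{n-1}$, or $Z_2M_{n-2}$. The coefficients of $t^r$ in these three polynomials are $d!$, $d!$, and
$(d-2)(d-1)!$. By (\ref{eerr}), the maximum is $d!=(r+1)!$.

To prove (2), let $m=n-2d+2=2i+3j\geq2$ and $P_0=Z_2^iZ_3^jM_{2d-2}$. For $P=P_0$, the terms with $s\geq1$
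in the sum in (\ref{ecoef}) vanish, because $q_1=0$ and $\nu(2d-2,d-2+s)=0$ for $s\geq2$. So $[t^r]P_0$ is
the number in the statement, which is at least $(1-1/d)\theta(m)\,d!$. Let $P\ne P_0$. If $x\ne2$, then
$T\leq\frac34\theta(m)\,d!$ by (\ref{etheta}) and the growth of $\phi$. If $x=2$, then $c=m$ and
$q_0\leq\frac89\theta(m)$. Since $\Lambda\leq\theta(m)\,d!$ and $d>90$, (\ref{eerr}) gives
\[
[t^r]P<\Bigl(\frac89+\frac1{10}\Bigr)\theta(m)\,d!<[t^r]P_0.\qedhere
\]
\end{proof}

We have not tried to optimize the constant $2500$, but the exponent $1/3$ cannot be lowered. Indeed, let
$5\leq d\leq n^{1/3}$, and consider the product polynomial $Z_2^iZ_3^{j+2}M_{2d-8}$. In (\ref{ecoef}), its
$q_d$ is at least that of $P_0$, and its term with $s=3$ is
\[
3(j+2)2^i3^j(d-4)(d-4)!\geq(d^3-2d+4)2^i3^j(d-4)(d-4)!>2^i3^j(d-1)(d-1)!.
\]
So $\omega(n,r)$ exceeds the number in Theorem~\ref{thigh}(2).

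\section{The Largest Commutative Semigroups in the Ideals of $\mi(X)$}\label{sideal}

The ideals of $\mi(X)$ are the sets $J_r=\{\al\in\mi(X):\rank(\al)\leq r\}$, where $0\leq r\leq n$. In this
section, we find all commutative subsemigroups of maximum order in each of them (Theorem~\ref{tideal}).

Let $\mu_k=M_k(1)=\lam_k+1$. We will use the inequality
\begin{equation}\label{emu}
\mu_{k+1}>2\mu_k\qquad(k\geq5).
\end{equation}
For $k\geq10$, it is \cite[Lemma~4.6(1)]{ABK}. For smaller $k$, it holds because $\mu_5,\ldots,\mu_{10}$ are
$14$, $35$, $74$, $210$, $502$, $1547$. For a polynomial $P$, write $\sig_r(P)=\sum_{j\leq r}[t^j]P$. Put
\[
\vep(n,r)=\sig_r(Z_1^n)=\sum_{j=0}^r\binom nj,\qquad\mu(n,r)=\sig_r(M_n).
\]
Thus $\vep(n,r)=|E\cap J_r|$, $\mu(n,r)=\sum_{j\leq r}\nu(n,j)$ for $r<n$, and $\mu(n,n)=\lam_n+1$.

\begin{lemma}\label{lmix}
Let $n\geq2$ and $\lfloor n/2\rfloor\leq r\leq n$. Let $P$ be a product polynomial of degree $n$ that does
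not have the factor $M_n$ and has a factor other than $Z_1$. Then $\sig_r(P)<\max\{\vep(n,r),\mu(n,r)\}$.
\end{lemma}
\begin{proof}
There are two cases.

\case1 $P$ has a factor $M_k$ with $k\geq5$. We claim that $F(1)\mu_l<\mu_{l+j}$ for every $l\geq5$ and
every basic polynomial $F$ of degree $j$. If $F=Z_j$, or if $F=M_j$ with $j\leq4$, then $F(1)\leq2^j$, and
the claim follows from (\ref{emu}). If $F=M_j$ with $j\geq5$, it follows from the case just treated and
Lemma~\ref{lmer} at $t=1$.

Applying the claim to the other factors of $P$ one at a time, we get $P(1)<\mu_n$. This is the desired
inequality if $r=n$. If $r<n$, then $\sig_r(P)\leq P(1)-1<\lam_n=\mu(n,r)$.

\case2 Every factor of $P$ is some $Z_k$ or one of the polynomials (\ref{esmall}). Let $F\ne Z_1$ be a
factor, of degree $k$. By inspection, $\sig_j(F)\leq\sig_j(Z_1^k)$ for all $j$, and the inequality is
strict for $j\geq1$ unless $F=M_4$ and $j=1$. It is therefore strict for $j=r$, since $r=1$ implies
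$n\leq3$. If $H$ has non-negative coefficients and constant term $1$, then
\[
\sig_r(Z_1^kH)-\sig_r(FH)=\sum_{i=0}^r\bigl(\sig_{r-i}(Z_1^k)-\sig_{r-i}(F)\bigr)[t^i]H>0.
\]
Replacing the factors one at a time by powers of $Z_1$, we obtain $\sig_r(P)<\vep(n,r)$.
\end{proof}

For $2\leq n\leq9$, define $r_n$ by the second row of the following table.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
n&2&3&4&5&6&7&8&9\\\hline
r_n&1&1&2&2&3&4&5&7\\\hline
\vep(n,r_n-1)&1&1&5&6&22&64&163&466\\\hline
\lam_n&2&3&7&13&34&73&209&501\\\hline
\vep(n,r_n)&3&4&11&16&42&99&219&502\\\hline
\end{array}
\]

\begin{theorem}\label{tideal}
Let $n\geq2$ and $1\leq r\leq n$. The maximum order of a commutative subsemigroup of $J_r$ is
$\max\{\vep(n,r),\mu(n,r)\}$. Moreover:
\begin{itemize}
\item[\rm(1)] If $n\leq9$ and $r\geq r_n$, then the maximum is $\vep(n,r)$, and it is attained only by
$E\cap J_r$.
\item[\rm(2)] In all other cases, the maximum is $\mu(n,r)$. It is attained only by the intersections of
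$J_r$ with the balanced null monoids and, if $(n,r)=(4,1)$, by $E\cap J_1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $S$ be a commutative subsemigroup of $J_r$ of maximum order. The semigroups named in the statement show
that $|S|\geq\max\{\vep(n,r),\mu(n,r)\}$.

Suppose $r<\lfloor n/2\rfloor$, so that $n\geq2r+2$ and we are in case (2). By Theorem~\ref{tlow}, $S$ has
at most $\nu(n,j)$ elements of rank $j$ for each $j\leq r$. So $|S|=\mu(n,r)$, and all these bounds are
attained. Apart from the stated exception, the elements of rank $1$ in $S$ are then those of a balanced
$S_{K,L}$. For $x\in K$ and $y\in L$, let $[x\,y]\in S$ be the map of rank $1$ that sends $x$ to $y$.

Let $\al\in S$, and suppose that some $y\in L$ lies in $\dom(\al)$. Since $\al$ commutes with every
$[x\,y]$, it fixes every $x\in K$. Since it commutes with every $[x\,y']$, it then fixes every $y'\in L$.
So $\al=1\notin J_r$, a contradiction. Thus $\dom(\al)\subseteq K$, and the same argument for the inverses
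gives $\ima(\al)\subseteq L$. Hence $S=S_{K,L}\cap J_r$.

Suppose $r\geq\lfloor n/2\rfloor$. By Proposition~\ref{pdom} and Lemma~\ref{lmix}, $S$ is contained in $E$
or in a null monoid. By maximality and Lemma~\ref{lbal}, $S$ is the intersection of $J_r$ with $E$ or with
a balanced null monoid. It remains to compare $\vep(n,r)$ with $\mu(n,r)$, which is $\lam_n$ for $r<n$ and
$\lam_n+1$ for $r=n$. For $n\geq10$, we have $\vep(n,r)\leq2^n<\lam_n$ by (\ref{emu}) and the value of
$\mu_{10}$. For $n\leq9$, the table shows that $\vep(n,r)<\mu(n,r)$ if $r<r_n$, and $\vep(n,r)>\mu(n,r)$ if
$r\geq r_n$.
\end{proof}

For $1\leq r<n$, the center of $J_r$ is $\{0\}$, since only $0$ and $1$ commute with all maps of rank $1$.
So we obtain the clique numbers for the proper ideals.

\begin{cor}
For $1\leq r<n$, the clique number of $\cg(J_r)$ is
\[
\max\left\{\sum_{j=1}^r\binom nj,\ \sum_{j=1}^r\binom{\lfloor n/2\rfloor}j\binom{\lceil n/2\rceil}j\,j!\right\}.
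\]
\end{cor}

\section{The Diameter of $\cg(\mi(X))$}\label{sdiam}

In this section, we complete the determination of the diameter of $\cg(\mi(X))$ (Theorem~\ref{tdiam}). The
reduction to the powers of prime order of two $n$-cycles is the one used for prime powers $n$ in
\cite[Theorem~6.16]{ABK}. The new difficulty is that a single pair of cycles must work for all pairs of
prime divisors of $n$ at once.

\begin{nota}\label{ncyc}
Let $n=2h+1$ be odd and composite, and let $X=\mathbb Z_n=\{0,1,\ldots,n-1\}$. Let
\[
\al=(0\ 1\ \ldots\ n-1),\qquad\bt=(1\ 2\ \ldots\ h\ \ 0\ \ h+1\ \ldots\ n-1).
\]
So $\bt$ is obtained from $\al$ by moving the point $0$ to the opposite side of the cycle. Write
$\bt=(y_1\,y_2\ldots y_n)$, with subscripts modulo $n$, where
\[
y_i=i\ \ (1\leq i\leq h),\qquad y_{h+1}=0,\qquad y_i=i-1\ \ (h+2\leq i\leq n).
\]
Fix primes $p$ and $q$ that divide $n$, possibly equal. Put $l=n/p$, $m=n/q$, and $d=\gcd(l,m)$. Let $H$ be
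the group generated by $\al^l$ and $\bt^m$, and let $C$ be the centralizer of $H$ in $\sym(X)$. We write
$[i,j]$ for $\{i,i+1,\ldots,j\}$.
\end{nota}

A word $u_1\ldots u_k$ has \emph{period} $s$ if $u_i=u_{i+s}$ whenever $1\leq i\leq k-s$. We will use the
theorem of Fine and Wilf \cite{FiWi65}: a word that has periods $l$ and $m$, and length at least
$l+m-\gcd(l,m)$, has period $\gcd(l,m)$.

\begin{lemma}\label{ltra}
The group $H$ is transitive. Consequently, $C$ is semiregular.
\end{lemma}
\begin{proof}
Let $u$ be the characteristic function of an orbit of $H$, and let $v(i)=u(y_i)$. As functions on
$\mathbb Z_n$, $u$ has period $l$ and $v$ has period $m$. They agree on $[1,h]$, so the word
$u(1)\ldots u(h)$ has both periods. If $p=q$, then $l+m-d=l\leq n/3$. If $p\ne q$, then
\[
l+m-d=n\Bigl(1-\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1q\Bigr)\Bigr)\leq\frac{7n}{15}.
\]
In both cases $l+m-d\leq h$, so the word has period $d$. Since $l$ and $m$ are multiples of $d$ and are at
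most $h$, both $u$ and $v$ have period $d$ on all of $\mathbb Z_n$. Hence $u=v$. For $h+2\leq i\leq n$, this
gives $u(i)=v(i)=u(i-1)$. Thus $u$ is constant on $h+1\geq d$ consecutive residues, and so it is constant.

The set of fixed points of an element of $C$ is $H$-invariant, so it is $\emptyset$ or $X$.
\end{proof}

\begin{lemma}\label{leq}
If $p=q$, then $C=\{1\}$.
\end{lemma}
\begin{proof}
Here $l=m\geq3$. For $j\in\mathbb Z_l$, let
\[
U_j=\{x\in X:x\equiv j\!\!\pmod l\},\qquad V_j=\{y_i:i\equiv j\!\!\pmod l\}.
\]
These are the orbits of $\al^l$ and of $\bt^l$, so $C$ permutes the sets $U_j$ and permutes the sets $V_j$.
The set $V_j$ consists of $U_j\cap[1,h]$, of $U_{j-1}\cap[h+1,n-1]$, and, if $j\equiv h+1$, of the point
$0$. The first two pieces are non-empty, since $h\geq l$. As $2(h+1)\equiv1\pmod l$, we have
$h+1\not\equiv0,1\pmod l$.

It follows that $V_{h+1}$ is the only $V_j$ that meets three of the sets $U_i$, and that $U_0$ is the only
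$U_i$ that meets three of the sets $V_j$. So $C$ preserves $U_0\cap V_{h+1}=\{0\}$. By Lemma~\ref{ltra},
$C=\{1\}$.
\end{proof}

For $p\ne q$, we count the fixed points of commutators. Let $f(s,t)$ be the number of $x\in X$ such that
$x\al^s\bt^t=x\bt^t\al^s$, and write $k_+=\max\{k,0\}$.

\begin{lemma}\label{lfix}
Let $s,t\in[1,h]$ be distinct, with $s+t\ne h+1$. Then
\[
f(s,t)=2|s-t|-1+2(h-s-t)_+.
\]
\end{lemma}
\begin{proof}
We calculate in $\mathbb Z_n$. We have $x=y_{x+\chi(x)}$, where $\chi$ is $0$ on $[1,h]$, is $1$ on
$[h+1,n-1]$, and $\chi(0)=h+1$. Put $\Delta(x)=\chi(x+s)-\chi(x)$. Then
$y_i\al^s=y_{i+s+\Delta(y_i)}$ and $y_i\bt^t=y_{i+t}$. So $f(s,t)$ is the number of $i\in\mathbb Z_n$ with
$\Delta(y_i)=\Delta(y_{i+t})$. The sequence $\Delta(y_1),\ldots,\Delta(y_n)$ is
\[
\underbrace{0,\ldots,0}_{h-s},\ \underbrace{1,\ldots,1}_{s},\ h,\ \underbrace{0,\ldots,0}_{h-s},\ h,\
\underbrace{-1,\ldots,-1}_{s-1},
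\]
and $0$, $1$, $h$, $-1$ are distinct in $\mathbb Z_n$. We count the pairs of positions $(i,i+t)$ with equal
entries, keeping in mind that $t\leq h$ and that each block has length at most $h$.

The block of $1$s gives $(s-t)_+$ pairs, and the block of $-1$s gives $(s-t-1)_+$. Each block of $0$s
contains $(h-s-t)_+$ pairs. The second block of $0$s is the first one shifted by $h+1$, so $(t-s-1)_+$ pairs
lead from the first to the second. The first is the second shifted by $h$, so $(t-s)_+$ pairs lead from the
second to the first. The shifts between the two entries $h$ are $h+1-s$ and $h+s$, and neither equals $t$.
Since $s\ne t$, these numbers add up to the stated value.
\end{proof}

\begin{lemma}\label{lne}
If $p\ne q$, then $C=\{1\}$.
\end{lemma}
\begin{proof}
Let $c=|C|$. By Lemma~\ref{ltra}, $c$ divides the size of every $C$-invariant set. So $c$ divides $n$, and
it divides $f(s,t)$ whenever $l\mid s$ and $m\mid t$. Put $a=\max\{l,m\}$ and $b=\min\{l,m\}$.

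Take $s=(n-l)/2$ and $t=(n-m)/2$. These are distinct elements of $[1,h]$, and they are multiples of $l$ and
$m$, respectively, because $p$ and $q$ are odd. Also, $s+t\geq11n/15>h+1$. By Lemma~\ref{lfix},
\begin{equation}\label{ediv}
c\mid a-b-1.
\end{equation}

\case1 $\{p,q\}\ne\{3,5\}$. Then $l+m\leq10n/21$, so $l+m\leq h$, and Lemma~\ref{lfix} gives
$f(l,m)=n-2-4b$. Since $c$ is odd and divides $n$, it divides $2b+1$. By (\ref{ediv}), it also divides
$2a-1$. Thus $c$ is relatively prime to $ab=nd$, and so $c=1$.

\case2 $\{p,q\}=\{3,5\}$. Then $n=15d$, $a=5d$, and $b=3d$. By (\ref{ediv}), $c\mid2d-1$, which settles the
case $d=1$. If $d>1$, then $l+m=8d>h+1$, so $c$ also divides $f(l,m)=4d-1$. Hence $c=1$.
\end{proof}

\begin{theorem}\label{tdiam}
If $n$ is odd and composite, then the diameter of $\cg(\mi(X))$ is $5$. Consequently, for every $n\geq2$,
the diameter of $\cg(\mi(X))$ is:
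\begin{itemize}
\item[\rm(1)] $\infty$ if $n$ is prime;
\item[\rm(2)] $4$ if $n$ is even and composite;
\item[\rm(3)] $5$ if $n$ is odd and composite.
\end{itemize}
\end{theorem}
\begin{proof}
Statements (1) and (2), and the upper bound in (3), are proved in \cite{ABK} (Theorem~6.12, the remark that
follows it, and Proposition~6.13). Let $n$ be odd and composite, and suppose that the cycles $\al$ and $\bt$
of Notation~\ref{ncyc} are at distance at most $4$.

Every vertex that commutes with an $n$-cycle is a power of that cycle \cite[Lemma~6.4]{ABK}. Hence some
$\gam\in\mi(X)-\{0,1\}$ commutes with a power $\al^s\ne1$ and with a power $\bt^t\ne1$. The group generated
by $\al^s$ contains $\al^{n/p}$ for some prime $p\mid n$, and the group generated by $\bt^t$ contains
$\bt^{n/q}$ for some prime $q\mid n$. So $\gam$ commutes with every element of the corresponding group $H$.
By Lemma~\ref{lbas}(1), the non-empty set $\dom(\gam)$ is $H$-invariant, and so $\dom(\gam)=X$ by
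Lemma~\ref{ltra}. Thus $\gam\in C$. Lemmas~\ref{leq} and~\ref{lne} now give $\gam=1$, which is a
contradiction.
\end{proof}

\section{Problems}\label{spro}

Corollary~\ref{cranks} expresses every $\omega(n,r)$ as the largest of $O(n^3)$ explicit numbers, but
Theorems~\ref{tlow} and~\ref{thigh} do not always tell us which of them is the largest.

\begin{prob}
Describe the standard polynomials that maximize the coefficient of $t^r$ when $n-r=O(n^{1/3})$. Also, does
$\omega(2r+1,r)=(r+1)!$ hold for every $r\geq5$?
\end{prob}

Theorem~\ref{tmain} provides one optimal semigroup for each choice of weights. There may be others, and
some standard polynomials may never be needed.

\begin{prob}
Which standard polynomials are the unique optimum for some non-negative weights? Which commutative
subsemigroups of $\mi(X)$ are optimal for some positive weights?
\end{prob}

The proof of Lemma~\ref{ldom} depends on injectivity, through Lemma~\ref{lbas}(3).

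\begin{prob}
Is there an analogue of Theorem~\ref{tmain} for full or for partial transformations?
\end{prob}

\end{document}
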